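# A short proof of the description of G-Higgs bundles on an elliptic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franco, García-Prada and Newstead proved that the normalization of the moduli space of $G$-Higgs bundles of any degree on an elliptic curve $X$ is a finite quotient of a power of $T^*X$. We derive this from a computation with one explicit bundle. The proof uses no correspondence between bundles and representations, no classification of almost commuting pairs or of vector bundles, and no case analysis.

## 1. The theorem and its known proofs

Let $X=\mathbb C/(\mathbb Z+\mathbb Z\tau)$, with $\operatorname{Im}\tau>0$ and origin $x_0$. We identify $X$ with $\operatorname{Pic}^0X$ and $T^*X$ with $X\times\mathbb C$. Let $G$ be a connected complex reductive group with maximal torus $H$ and Weyl group $W$. A *$G$-Higgs bundle* is a principal $G$-bundle $E$ with a section $\Phi\in H^0(X,\operatorname{ad}E)$. Let $\mathcal M(G)_d$ be the moduli space of semistable $G$-Higgs bundles of degree $d\in\pi_1(G)$.

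Write $e(v)=\exp(2\pi i v)$. For a torus $T$, let $\Lambda_T=\ker e\subset\operatorname{Lie}T$ be its cocharacter lattice. Then $\pi_1(G)=\Lambda_H/Q^\vee$, where $Q^\vee$ is the coroot lattice. All lifts of $d$ to $\Lambda_H$ have the same component $\mu$ in the centre of $\mathfrak g$.

Fix an open alcove $A\subset Q^\vee\otimes\mathbb R$ with $0$ in its closure. The group $Q^\vee\rtimes W$ acts simply transitively on alcoves. Hence there are a unique lift $\lambda\in\Lambda_H$ of $d$ and a unique $w\in W$ such that
$$wA+(\lambda-\mu)=A. \tag{1}$$
Put
$$S=(H^w)^0,\qquad L=Z_G(S),\qquad \bar S=S/(S\cap[L,L]),\qquad W_S=N_G(S)/L .$$
In the notation of [FGN], $\lambda-\mu=a_c$ and $w=\omega_c$, and these four groups are $S_c$, $L_c$, $\bar S_c$ and $W_c$.

**Theorem.** *For every $G$ and every $d$ there is a finite bijective morphism*
$$\eta:\ (T^*X\otimes_{\mathbb Z}\Lambda_{\bar S})/W_S\longrightarrow\mathcal M(G)_d .$$
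*Hence $\mathcal M(G)_d$ is irreducible and $\eta$ is its normalization.*

### Previous proofs

- Thaddeus [Th] proved the case $d=0$. He uses the non-abelian Hodge correspondence and Richardson's theorem on the irreducibility of the commuting variety.
- Franco, García-Prada and Newstead [FGN] treated all $d$. They use the Narasimhan–Seshadri–Ramanathan theorem and the Borel–Friedman–Morgan classification of almost commuting pairs [BFM]. From these they first obtain the moduli space of $G$-bundles, known from [La, Sw, FM], and then add the Higgs field.
- Frățilă [Fr1, Fr2] gave an algebraic proof for $G$-bundles without Higgs field, valid in any characteristic, which could replace the first half of [FGN]. It uses Drinfeld's compactification, Schieder's results on pairs of parabolic reductions, an inspection of each root system showing that $L$ has type A, and Atiyah's classification of vector bundles.

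Whether $\eta$ is an isomorphism is a separate question, related to the normality of commuting schemes (see [LNY, SY]). It is not part of the theorem, and we do not address it.

### What is new

The statement is that of [FGN], with finiteness made explicit. The new contribution is the proof, which uses none of the results listed above.

We construct a single bundle from the barycentre of $A$. Its adjoint bundle is the sum of $\mathfrak s\otimes\mathcal O$ and *nontrivial* line bundles of degree zero. This computation shows directly that the twists of the bundle by $S$-bundles are stable as $L$-bundles, and that they contain all its small deformations as a $G$-bundle. The twists are parametrized by a projective variety, so they exhaust the polystable bundles. We never need to know the Dynkin type of $L$.

Several ingredients are borrowed and are reproved below. The pair $(a,b)$ in Step 1 is of the kind studied in [Sw, BFM]. Density arguments appear in [Th, Fr1], the comparison of degrees in Step 4 in [Fr1], and the use of the determinant in [FGN, Fr2]. Step 4 also uses the argument behind Lang's theorem. Regarding $\Phi$ as an infinitesimal automorphism comes from [FGN]. The conjugation of tori in Step 5 is Borel's argument, used in both [Th] and [FGN], and the properness argument follows [Th].

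## 2. Standard facts

A Higgs bundle $(E,\Phi)$ is *stable* if $\deg\operatorname{ad}E_P<0$ for every reduction $E_P$ to a proper parabolic subgroup with $\Phi\in H^0(\operatorname{ad}E_P)$. It is *polystable* if it is induced from a stable Higgs bundle $(E_M,\Phi)$ for a Levi subgroup $M$, where $\deg\chi_*E_M=0$ for every character $\chi$ of $M$ trivial on $Z(G)^0$. These are the usual equivalent forms of the definitions [Ra, GGM]. A bundle $E$ is stable or polystable if $(E,0)$ is.

We use the following three facts. Each holds for Higgs bundles on curves of any genus and for any connected reductive group.

**(F1) Existence of the moduli space** [Si, Sc]. The scheme $\mathcal M(G)_d$ is quasi-projective, and its closed points are the isomorphism classes of polystable Higgs bundles of degree $d$. Families of semistable Higgs bundles functorially induce morphisms to it. The Hitchin map, which evaluates invariant polynomials on $\Phi$, is a morphism. On $X$ it takes the form $h:\mathcal M(G)_d\to\mathfrak h/W$.

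**(F2) Irreducibility** [Ho, Ra]. The stack $\operatorname{Bun}_G^d$ of $G$-bundles of degree $d$ is smooth and connected, hence irreducible. Its semistable locus is open. (Smoothness comes from the vanishing of $H^2$ on a curve. Connectedness holds because the holomorphic structures on a $C^\infty$ bundle form an affine space.)

**(F3) Schur's lemma** [GGM, Prop. 2.14]. If $(E,\Phi)$ is stable, every section of $\operatorname{ad}E$ commuting with $\Phi$ lies in the centre of $\mathfrak g$. The appendix gives a direct proof of the one case we need.

We also use that $\operatorname{Aut}E$ is a linear algebraic group with Lie algebra $H^0(\operatorname{ad}E)$. Finally, every line bundle of degree zero on $X$ comes from a unique unitary character of $\mathbb Z+\mathbb Z\tau$, and has $H^0=H^1=0$ unless that character is trivial.

## 3. Proof of the theorem

### Step 1. One bundle and its twists

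Choose a maximal compact subgroup $K\subset G$ such that $K\cap H$ is a maximal torus of $K$. Let $x$ be the barycentre of $A$, put $a=e(x)\in K$, and let $b\in K\cap N_G(H)$ represent $w$. Both $a$ and $b$ lie in $L$. By (1),
$$wx+\lambda=x+\mu,\qquad\text{and so}\qquad bab^{-1}=e(\mu)\,a. \tag{2}$$
No root takes an integer value at $x$, so the fixed space of $\operatorname{Ad}a$ is $\mathfrak h$. The common fixed space of $\operatorname{Ad}a$ and $\operatorname{Ad}b$ is therefore
$$\mathfrak g^{a,b}=\mathfrak h^w=\mathfrak s. \tag{3}$$

In particular $S=Z(L)^0$. Thus $\bar S=L/[L,L]$, the map $S\to\bar S$ is an isogeny, and we may identify $\operatorname{Lie}\bar S$ with $\mathfrak s$. Write $\det:L\to\bar S$ for the quotient map. Since $b\in L$, we have $\det_*(wx)=\det_*x$. So (2) gives
$$\det{}_*\lambda=\mu. \tag{4}$$

Let $J=X\otimes\Lambda_S$ be the abelian variety of $S$-bundles of degree zero. We identify its points with pairs $t=(t_1,t_2)\in(S\cap K)^2$ of unitary multipliers. Define the $L$-bundle $F_t$ as the quotient of $\mathbb C\times L$ by the two maps
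$$(z,g)\mapsto(z+1,\ t_1a\,g),\qquad (z,g)\mapsto(z+\tau,\ e(-z\mu)\,t_2b\,g).$$
They commute by (2). The bundle $F_0$ is algebraic by GAGA. The $F_t$ form an algebraic family over $J$, namely the twist of $F_0$ by a Poincaré $S$-bundle. Put $E_t=F_t\times^LG$.

To find the degree, change the trivialization by $g\mapsto e(-zx)g$. By (2), the multipliers of $F_0$ become $1$ and $e(-z\lambda)\,e(-\tau x)b$. Deform the constant $e(-\tau x)b$ to $1$ in the connected group $L$. The result is the bundle induced by the cocharacter $\lambda$ from the line bundle with multipliers $1$ and $e^{-2\pi iz}$, which has degree one. So every $F_t$ has degree $\ell:=[\lambda]\in\pi_1(L)$, and every $E_t$ has degree $d$.

The bundles $\operatorname{ad}E_0$ and $\operatorname{ad}F_t$ have the constant multipliers $\operatorname{Ad}a$ and $\operatorname{Ad}b$. These are commuting unitary operators. Diagonalizing them and using (3), we obtain:

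> $(*)$ Each of $\operatorname{ad}E_0$ and $\operatorname{ad}F_t$ is the direct sum of $\mathfrak s\otimes\mathcal O$ and nontrivial line bundles of degree zero.

### Step 2. The twists are stable

**Lemma 1.** *Each $F_t$ is stable, and $(E_t,\phi)$ is polystable for every $\phi\in\mathfrak s$.*

*Proof.* Suppose $F_t$ has a reduction $F_P$ to a proper parabolic subgroup $P\subset L$ with $\deg\operatorname{ad}F_P\ge0$. By $(*)$, the bundle $U=\operatorname{ad}F_P/(\mathfrak s\otimes\mathcal O)$ is a subbundle of a sum of nontrivial line bundles of degree zero. Its projection to a suitable partial sum is generically an isomorphism. Since $\deg U\geq0$, the determinant of this projection has no zeros, so the projection is an isomorphism. Hence $\operatorname{Hom}(U,\mathcal O)=0$.

However, $y\mapsto\operatorname{tr}(\operatorname{ad}y|_{\mathfrak p})$ is a nonzero $P$-invariant linear form on $\mathfrak p/\mathfrak s$. It gives a nonzero map $U\to\mathcal O$, a contradiction.

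So $F_t$ is stable, and therefore so is $(F_t,\phi)$. If a character $\chi$ of $L$ is trivial on $Z(G)^0$, then (4) gives $\deg\chi_*F_t=\langle\chi,\lambda\rangle=\langle\chi,\mu\rangle=0$. ∎

By (F1) we obtain a morphism
$$\psi:J\times\mathfrak s\to\mathcal M(G)_d,\qquad (t,\phi)\mapsto(E_t,\phi).$$

### Step 3. There are no other polystable bundles

**Lemma 2.** *Every polystable $G$-bundle of degree $d$ is isomorphic to some $E_t$. Every polystable $L$-bundle of degree $\ell$ is isomorphic to some $F_t$.*

*Proof.* The Kodaira–Spencer map of the family $(E_t)$ at $0$ is the natural map
$$T_0J=H^1(\mathfrak s\otimes\mathcal O)\to H^1(\operatorname{ad}E_0).$$
It is bijective by $(*)$. So $J\to\operatorname{Bun}_G^{d,ss}$ is smooth at $0$, and its image contains a nonempty open set. By (F2), the image is dense.

Since $J$ is projective, $\psi(J\times0)$ is closed in $\mathcal M(G)_d$. Its preimage under the morphism $\operatorname{Bun}_G^{d,ss}\to\mathcal M(G)_d$, $E\mapsto[E,0]$, is closed and dense, so it is everything. Thus any polystable $E$ defines the same point as some $E_t$. As $E_t$ is also polystable, $E\cong E_t$.

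The same argument applies to the group $L$ and the family $(F_t)$. ∎

### Step 4. The determinant distinguishes the twists

Put $\bar J=X\otimes\Lambda_{\bar S}$, so that $T^*X\otimes\Lambda_{\bar S}=\bar J\times\mathfrak s$. By (4) we can define
$$p:J\to\bar J,\qquad p(t)=\det{}_*F_t\otimes\mu_*\mathcal O(-x_0).$$
This is the isogeny induced by $S\to\bar S$, followed by a translation. So $p$ is the quotient of $J$ by the finite subgroup $\Gamma=(S\cap[L,L])^2$.

For $g\in N_G(S)$, the subset $F_tg^{-1}\subset E_t$ is another reduction of $E_t$ to $L$. As an $L$-bundle, it is induced from $F_t$ by the automorphism $l\mapsto glg^{-1}$.

**Lemma 3.** *For $g\in N_G(S)$, we have $F_tg^{-1}\cong F_{t'}$ if and only if $p(t')=g\cdot p(t)$.*

*Proof.* "Only if" holds because $\det$ is $N_G(S)$-equivariant and $g$ fixes $\mu$.

For the converse, first take $g=1$. Then $t$ and $t'$ differ by an element of $\Gamma$. Since $S$ is central in $L$, it suffices to show that for $f\in S\cap[L,L]$ the pairs $(fa,b)$ and $(a,fb)$ are $L$-conjugate to $(a,b)$.

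Let $K'=K\cap[L,L]$, a maximal compact subgroup of $[L,L]$, and let $C=Z_{K'}(b)^0$. The element $b\in K\cap L$ centralizes a maximal torus of $K'$. That torus contains the central element $f$, so $f\in C$. By (2), $a$ normalizes $C$, so $C$ acts by conjugation on the connected manifold $Ca$. The stabilizer of $a$ is finite by (3). The orbit of $a$ is therefore open as well as compact, so it is all of $Ca$, and it contains $fa$. Thus $(fa,b)$ is conjugate to $(a,b)$. Exchanging the roles of $a$ and $b$ treats $(a,fb)$.

Now let $g$ be arbitrary. The bundle $F_tg^{-1}$ is stable of degree $g\ell$. By (4), $g\ell-\ell$ lies in the kernel of $\pi_1(L)\to\pi_1(\bar S)$, which is finite. Since $G$ is connected, it also lies in the kernel $Q^\vee/Q_L^\vee$ of $\pi_1(L)\to\pi_1(G)$. This second kernel is torsion-free, because the simple coroots of a Levi subgroup are part of a basis of $Q^\vee$. Hence $g\ell=\ell$.

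By Lemma 2, $F_tg^{-1}\cong F_{t''}$ for some $t''$. Then $p(t'')=g\cdot p(t)=p(t')$, and the case $g=1$ gives $F_{t''}\cong F_{t'}$. ∎

### Step 5. The Higgs field

An element $s\in S$ acts on $E_t=F_t\times^LG$ by the automorphism $\hat s[q,g]=[q,sg]$. Since $L=Z_G(S)$, this action determines the reduction:
$$F_t=\{q\in E_t:\ \hat s(q)=qs\ \text{ for all }s\in S\}. \tag{5}$$
The centralizer of $S$ in $\operatorname{Aut}E_t$ has Lie algebra $H^0(\operatorname{ad}F_t)$, which is $\mathfrak s$ by $(*)$. So $S$ is a maximal torus of $\operatorname{Aut}E_t$, and also of $\operatorname{Aut}(E_t,\phi)$ for each $\phi\in\mathfrak s$.

**Lemma 4.** *The morphism $\psi$ is surjective. Moreover, $\psi(t,\phi)=\psi(t',\phi')$ if and only if $(p(t),\phi)$ and $(p(t'),\phi')$ lie in the same $W_S$-orbit.*

*Proof.* Let $(E,\Phi)$ be polystable of degree $d$, induced from a stable pair $(E_M,\Phi)$ as in §2. Since $\Phi$ commutes with itself, it lies in the centre of $\mathfrak m$ by (F3). It is then compatible with every parabolic reduction of $E_M$, so $E_M$ is stable and $E$ is polystable. By Lemma 2 we may assume $E=E_t$.

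Now $\Phi$ is tangent to the torus $Z(M)^0\subset\operatorname{Aut}E_t$. Conjugating this torus into the maximal torus $S$ moves $\Phi$ into $\mathfrak s$. This proves surjectivity.

Suppose that $(p(t'),\phi')=g\cdot(p(t),\phi)$ with $g\in N_G(S)$. The Higgs bundle $(E_t,\phi)$ is induced from $(F_tg^{-1},\operatorname{Ad}_g\phi)$, which is isomorphic to $(F_{t'},\phi')$ by Lemma 3. So $\psi(t,\phi)=\psi(t',\phi')$.

Conversely, suppose that $\psi(t,\phi)=\psi(t',\phi')$. Both pairs are polystable, so there is an isomorphism $\theta:(E_t,\phi)\to(E_{t'},\phi')$. Maximal tori of $\operatorname{Aut}(E_{t'},\phi')$ are conjugate, so we may assume that
$$\theta\,\hat s\,\theta^{-1}=\widehat{\sigma(s)}$$
for an automorphism $\sigma$ of $S$. Choose $q\in F_t$ and write $\theta(q)=q'g$ with $q'\in F_{t'}$ and $g\in G$. Then
$$q'gs=\theta(\hat s q)=\widehat{\sigma(s)}(q'g)=q'\sigma(s)g .$$
Hence $\sigma(s)=gsg^{-1}$. It follows that $g\in N_G(S)$ and $\phi'=d\sigma(\phi)=\operatorname{Ad}_g\phi$. By (5), $\theta$ maps $F_tg^{-1}$ onto $F_{t'}$. So $p(t')=g\cdot p(t)$ by Lemma 3. ∎

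### Step 6. Conclusion

A morphism from a variety to a separated scheme is invariant under a finite group as soon as it is invariant on closed points. By Lemma 4, $\psi$ therefore descends first through $\Gamma$ and then through $W_S$, giving a bijective morphism
$$\eta:(\bar J\times\mathfrak s)/W_S\to\mathcal M(G)_d.$$

The composite $h\circ\psi$ is the projection $J\times\mathfrak s\to\mathfrak s$ followed by the finite map $\mathfrak s\to\mathfrak h/W$, so it is proper. Since $\mathcal M(G)_d$ is separated, $\psi$ is proper, and hence so is $\eta$. Being proper and bijective, $\eta$ is finite.

The source of $\eta$ is irreducible and normal, as a finite quotient of a smooth connected variety. In characteristic zero a finite bijection onto $(\mathcal M(G)_d)_{\rm red}$ is birational. So $\eta$ is the normalization. ∎

**Remarks.**

1. The point $\eta[y,\phi]$ is induced from $(F,\phi)$, where $F$ is the unique stable $L$-bundle of degree $\ell$ with determinant $y\otimes\mu_*\mathcal O(x_0)$. So $\eta$ is the morphism of [FGN]. It turns the Hitchin map into the projection $[y,\phi]\mapsto[\phi]$.
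2. Bijectivity alone would not identify the normalization, which is why we prove finiteness. The normalization of a nodal curve with one preimage of the node removed still maps bijectively to the curve.

## 4. Connections and representations

The companion statements in [FGN] concern the moduli spaces $\mathcal C(G)_d$ of projectively flat connections and $\mathcal R(G)_d$ of central representations. As in [Th] and [FGN], they follow using non-abelian Hodge theory, which we need only in this section.

That theory, due to Hitchin, Donaldson, Corlette and Simpson (see [Si, GGM]), gives homeomorphisms
$$\mathcal M(G)_d\to\mathcal C(G)_d\to\mathcal R(G)_d$$
in the classical topology. The first sends $(E,\Phi)$ to $\nabla+\Phi\,dz+\Phi^*d\bar z$, where $\nabla$ is the Chern connection of a metric solving Hitchin's equation. The second is holonomy. Let $X^\sharp$ be the group of flat line bundles on $X$.

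**Corollary.** *There are finite bijective morphisms*
$$(X^\sharp\otimes\Lambda_{\bar S})/W_S\to\mathcal C(G)_d,\qquad ((\mathbb C^*)^2\otimes\Lambda_{\bar S})/W_S\to\mathcal R(G)_d ,$$
*and they are the normalizations.*

*Proof.* Choose $t_0\in p^{-1}(0)$. The multipliers of $F_{t_0}$ are unitary constants, apart from the central factor $e(-z\mu)$. The usual metric on a theta bundle therefore gives $F_{t_0}$ a projectively flat unitary connection.

Let $Y$ be $X^\sharp$ or $(\mathbb C^*)^2$. Twisting this connection, or its holonomy, by flat $S$-bundles defines a morphism $\psi_Y$ from $Y\otimes\Lambda_S$ to $\mathcal C(G)_d$ or $\mathcal R(G)_d$ respectively.

For $\phi\in\mathfrak s$ we have $[\phi,\phi^*]=0$, so the twisted metric solves Hitchin's equation for $(E_{t_0+t},\phi)$. Hence the homeomorphisms above, together with the rank one isomorphism of topological groups $T^*X\cong Y$, identify $\psi_Y$ with $(t,\phi)\mapsto\psi(t_0+t,\phi)$. So $\psi_Y$ is proper and surjective, and its fibres are those described in Lemma 4. The descent and normalization arguments of Step 6 apply unchanged. ∎

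## Appendix. The case of Schur's lemma used above

We recall why the Higgs field of a stable pair $(E,\Phi)$ on $X$ is central. Suppose that $N=\operatorname{ad}\Phi$ is nonzero. Its eigenvalues are constant, since $X$ is projective. Fix a nondegenerate invariant symmetric form on $\mathfrak g$. Flag varieties are projective, so every parabolic subalgebra of the generic fibre of $\operatorname{ad}E$ comes from a parabolic reduction of $E$.

If $N$ has an eigenvalue $\kappa\ne0$, take the sum of the generalized eigenbundles for the eigenvalues $\alpha$ with $\operatorname{Re}(\alpha/\kappa)\ge0$, and the corresponding sum with $\operatorname{Re}(\alpha/\kappa)\le0$. These are bundles of proper parabolic subalgebras containing $\Phi$. They are dual to each other, so one has nonnegative degree. This contradicts stability.

If $N$ is nilpotent, apply the Jacobson–Morozov theorem in the generic fibre. It gives a filtration of $\operatorname{ad}E$ by subbundles $V_{\ge i}$ in which $V_{\ge0}$ is proper parabolic and contains $\Phi$. For $i\geq0$ we have $\operatorname{gr}_{-i}\cong\operatorname{gr}_i^*$, and $N^i:\operatorname{gr}_{-i}\to\operatorname{gr}_i$ is generically an isomorphism. So $\deg\operatorname{gr}_i\ge0$ for $i\ge0$, and $\deg V_{\ge0}\ge0$. This again contradicts stability. ∎
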